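\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Interpolation and the Gale transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least degree of a form that vanishes to a given order at a small set of points spanning $\PP^n$ or, dually, the regularity of an algebra defined by powers of linear forms. Work of Nagel and Trok, completed by Boij and Lundqvist, settles the case of $n+3$ points in linearly general position. We solve the problem for $n+3$ points in any position. For $n+4$ points we relate it to interpolation in the plane. In particular, we show that the squares of $n+4$ general linear forms in $n+1$ variables define an algebra of regularity exactly $\lfloor (n+4-\sqrt{n+4})/2\rfloor$. We also find the initial degrees of all symbolic powers for any $n+g+3$ or more points on a smooth linearly normal curve of genus $g \ge 1$, provided $n \ge 4g^2+3g-2$.
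\end{abstract}


\maketitle

\section{Introduction}

This paper is about Hermite interpolation at few points, ideals generated by powers of linear forms, and their relation to plane curves and to vector bundles of rank two.

Let $Z = \{P_1,\ldots,P_s\}$ be a set of points that spans complex projective space $\PP^n$. One wants to know the least degree $\alpha(I_Z^{(k)})$ of a nonzero form that vanishes to order $k$ at each of them. If $\ell_1,\ldots,\ell_s \in R = \C[x_0,\ldots,x_n]$ are the linear forms dual to the points, an equivalent problem is to find the regularity, that is, the top degree,
\[
r_Z(d) = \reg R/(\ell_1^d,\ldots,\ell_s^d)
\]
for every $d$. Nagel and Trok \cite{NT} solved both problems for $n+2$ points in any position. For $n+3$ points in \emph{linearly general position} they showed that $\alpha(I_Z^{(k)})$ equals
\begin{equation}\label{eq:NT}
\left\lceil \frac{(n+2)k}{n} \right\rceil \ \text{ if $n$ is even}, \qquad
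\left\lceil \frac{(n+1)(n+3)k}{n^2+2n-1} \right\rceil \ \text{ if $n$ is odd}.
\end{equation}
For odd $n$ they needed a restriction on $k$, which was removed by Boij and Lundqvist \cite{BL1}. Such points lie on a rational normal curve, and their Cox ring, effective cone, and Hilbert functions are also known (see \cite{BL2, BDP, CT, LPS, Mu2, SX}). We extend the theorem of Nagel and Trok in three ways.

First, we drop the assumption on the position. Theorem~\ref{thm:n+3} determines $\alpha(I_Z^{(k)})$ and $r_Z(d)$, for all $k$ and $d$, for \emph{every} set of $n+3$ points spanning $\PP^n$. Theorem~\ref{thm:hilb} gives the Hilbert function of every fat point scheme with such a support.

Second, we add a point. For $s = n+4$ general points and $n \ge 5$, the Cox ring of the blow-up is not finitely generated \cite{Mu1}. Nevertheless, there is a closed formula for squares. We show in Corollary~\ref{cor:general} that
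\[
\reg R/(\ell_1^2,\ldots,\ell_{n+4}^2) = \left\lfloor \frac{n+4-\sqrt{n+4}}{2} \right\rfloor .
\]
For comparison, Fr\"oberg's conjecture predicts $\frac12(n - \sqrt{3n}) + O(1)$ for the same number of general quadrics. The proof uses the Gale transform of $Z$, which is a set $Y$ of $n+4$ points in the plane. It gives the exact value of $r_Z(2)$ whenever $Y$ is in uniform position (see Theorem~\ref{thm:squares}). The method also compares the Waldschmidt constants $\widehat\alpha(I) = \lim \alpha(I^{(k)})/k$ of the two sets. For any $n+4$ points in linearly general position we obtain
\[
\tfrac12\, \widehat\alpha(I_Y) \; \le \; n+2 - \frac{2}{\widehat\alpha(I_Z) - 1} \; \le \; 2\, \widehat\alpha(I_Y),
\]
and Theorem~\ref{thm:gale} extends this to arbitrary position. The idea of studying $n+4$ points through rank two bundles on the blow-up of the plane at $Y$ is due to Mukai \cite{Mu2}. Araujo, Castravet, Kaur, and Martinelli \cite{ACKM} developed it for very general points in every dimension. Our main new tool is Proposition~\ref{prop:key}, which turns a hypersurface that is singular at $Z$ into plane curves through points of $Y$.

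Third, we replace the rational normal curve by a smooth linearly normal curve of genus $g \ge 1$. If $n \ge 4g^2+3g-2$, then Theorem~\ref{thm:genus} gives
\[
\alpha(I_Z^{(k)}) = \left\lceil \frac{(n-g+2)k}{n-g} \right\rceil
\]
for every $k$ and every set $Z$ of at least $n+g+3$ points on the curve. In contrast to \eqref{eq:NT}, parity plays no role.

Section~\ref{sec:prep} sets up notation and a reduction lemma. Sections~\ref{sec:n+3} and \ref{sec:n+4} treat $n+3$ and $n+4$ points, and Section~\ref{sec:genus} treats curves of positive genus. The last section describes what remains open, notably the exact value of $r_Z(d)$ for $n+4$ general points and $d \ge 3$.

\section{Preparatory Results}\label{sec:prep}

We work over $\C$ and assume $n \ge 2$. Let $W \subset \C^s$ be a linear subspace, let $\bu = (u_1,\ldots,u_s) \in \N_0^s$, and put $|\bu| = \sum u_i$. For an integer $\delta$, we denote by $\cF_W(\delta;\bu)$ the space of forms $f \in \C[w_1,\ldots,w_s]$ of degree $\frac12(|\bu| - \delta)$ that are invariant under translation by $W$ and have degree at most $u_i$ in $w_i$. It is zero unless $\frac12(|\bu|-\delta) \in \N_0$. We call $\delta$ the \emph{defect}. Note that
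\begin{equation}\label{eq:product}
\cF_W(\delta;\bu) \cdot \cF_W(\delta';\bu') \subset \cF_W(\delta+\delta';\bu+\bu').
\end{equation}

Given $Z = \{P_1,\ldots,P_s\}$ spanning $\PP^n$, represent each $P_i$ by a vector and let $W \subset \C^s$ be the space of linear relations among these vectors. The next statement combines the duality of \cite{EI} with the description of linear systems as invariants used by Nagata and Mukai (see \cite{Mu1}). Non-positive powers of an ideal are understood to be $R$.

\begin{lemma}\label{lem:duality}
For every $j \ge 0$ one has
\[
\dim [R/(\ell_1^{u_1+1},\ldots,\ell_s^{u_s+1})]_j = \dim \Big[\bigcap_{i} I_{P_i}^{j-u_i}\Big]_j = \dim \cF_W(|\bu|-2j;\bu).
\]
\end{lemma}

\begin{proof}
The first space is dual to the space of forms $F$ of degree $j$ whose $(u_i+1)$-st derivative in the direction $P_i$ is zero for every $i$. Taking $P_i$ as a coordinate point shows that this condition means $F \in I_{P_i}^{j-u_i}$. The substitution $f(w) = F(\sum w_i P_i)$ gives the second equality.
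\end{proof}

Thus, $su - 2 r_Z(u+1)$ is the least $\delta$ with $\cF_W(\delta;u,\ldots,u) \neq 0$, and
\begin{equation}\label{eq:alpha}
\alpha(I_Z^{(k)}) = k + \min\{u \ge 0 \mid r_Z(u+1) \ge k+u\}.
\end{equation}
By \eqref{eq:product}, the limit $\rho = \lim r_Z(u+1)/u$ exists, and \eqref{eq:alpha} gives $\widehat\alpha(I_Z) = \rho/(\rho-1)$. If $r_Z(u+1) = \lfloor \rho u \rfloor$ for all $u$, then $\alpha(I_Z^{(k)}) = \lceil \rho k/(\rho-1) \rceil$ for all $k$.

Let $p_i \in W^*$ be the $i$-th coordinate function. The family $p_1,\ldots,p_s$ is the \emph{Gale transform} of $Z$ (see \cite{EP}). We call $P_i$ \emph{free} if $p_i = 0$, that is, if $P_i$ occurs in no linear relation. We divide the other points into \emph{classes} by putting $P_i$ and $P_l$ in the same class if $p_i$ and $p_l$ are proportional. This means that every relation involving one of the two points also involves the other. Rescaling the vectors $P_i$ only rescales the variables $w_i$, so we may assume that the $p_i$ in one class are equal. If $s \ge n+3$ and $Z$ is in linearly general position, then no point is free and all classes are singletons.

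The space $V_u$ of polynomials in $w$ of degree at most $u$ is the irreducible $\mathfrak{sl}_2$-module of highest weight $u$, with
\[
\mathsf{e} = \partial_w, \qquad \mathsf{h} = u - 2w\partial_w, \qquad \mathsf{f} = uw - w^2\partial_w.
\]
Hence $\cF_W(\delta;\bu)$ consists of the vectors of weight $\delta$ in $V_{u_1} \otimes \cdots \otimes V_{u_s}$ that are killed by $\sum \lambda_i \mathsf{e}_i$ for all $\lambda \in W$. This use of $\mathfrak{sl}_2$ is familiar from monomial complete intersections (see \cite{Wa}). It lets us replace a class by a single point.

\begin{lemma}\label{lem:reduction}
\begin{itemize}
\item[(a)] Deleting a free point $P_i$ and passing to the span of the other points divides the Hilbert series of $R/(\ell_1^{u_1+1},\ldots,\ell_s^{u_s+1})$ by $1+t+\cdots+t^{u_i}$.
\item[(b)] Suppose no point is free, and let $B_1,\ldots,B_q$ be the classes. Let $\overline W \subset \C^q$ be obtained from $W$ by keeping one coordinate from each class. Let $c_\nu(v)$ be the multiplicity of $V_v$ in $\bigotimes_{P_i \in B_\nu} V_{u_i}$. Then
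\[
\dim \cF_W(\delta;\bu) = \sum_{\bv \in \N_0^q} c_1(v_1) \cdots c_q(v_q) \dim \cF_{\overline W}(\delta;\bv).
\]
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the form $\ell_i$ can be taken as a variable that occurs in no other $\ell_l$. In (b), the weight and the operators $\sum \lambda_i \mathsf{e}_i$ depend only on the diagonal actions of $\mathfrak{sl}_2$ on the modules $\bigotimes_{P_i \in B_\nu} V_{u_i}$. Decomposing these modules gives the claim.
\end{proof}

We need two results on a semistable vector bundle $G$ on a smooth projective curve of genus $g$. We also use the standard fact that duals, symmetric powers, and finite pullbacks of $G$ are semistable.

\begin{theorem}\label{thm:bundles}
\begin{itemize}
\item[(a)] {\rm (Raynaud \cite{Ra})} If $G$ has rank two and $\chi(G) \le 0$, then $H^0(G \otimes L) = 0$ for a general line bundle $L$ of degree zero.
\item[(b)] {\rm (Butler \cite[Theorem 1.2]{Bu})} If $G$ has slope at least $2g$, then the kernel of the evaluation map $H^0(G) \otimes \cO \to G$ is semistable.
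\end{itemize}
\end{theorem}

\section{Sets of $n+3$ points}\label{sec:n+3}

If $s = n+3$, then $\dim W = 2$. After rescaling, the space $\overline W$ of Lemma~\ref{lem:reduction} is spanned by $(1,\ldots,1)$ and $(t_1,\ldots,t_q)$, where $q \ge 2$ and the $t_\nu$ are distinct. We first collect what is known for such a space. The determinants in the proof are those of Castravet and Tevelev \cite{CT}, and the link to the Verlinde formula appears in \cite{Mu2, SX}.

\begin{lemma}\label{lem:line}
\begin{itemize}
\item[(a)] If $\cF_{\overline W}(\delta;\bv) \ne 0$, then $\delta \ge v_\nu$ for every $\nu$.
\item[(b)] If $0 \le v_2,\ldots,v_q \le \delta$, then $\cF_{\overline W}(\delta;\bv) \ne 0$ for some $v_1$ with $0 \le v_1 \le \delta$.
\item[(c)] If $\delta \ge v_\nu$ for every $\nu$ and $\delta \equiv |\bv| \pmod 2$, then, with $\theta_a = \frac{a\pi}{\delta+2}$,
\[
\dim \cF_{\overline W}(\delta;\bv) = \frac{2}{\delta+2} \sum_{a=1}^{\delta+1} (-1)^{a-1} \sin^2\theta_a \prod_{\nu=1}^q \frac{\sin((v_\nu+1)\theta_a)}{\sin\theta_a}.
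\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $f$ be a nonzero element. It is invariant under $(1,\ldots,1)$, so its restriction to $w_1 = 0$ is nonzero. This restriction is a vector of weight $\delta - v_1$ in $\bigotimes_{\nu \ge 2} V_{v_\nu}$ that is killed by $\sum_{\nu \ge 2} (t_\nu - t_1) \mathsf{e}_\nu$. After rescaling the variables it is a highest weight vector, and so $\delta - v_1 \ge 0$. The same argument applies to every index.

(b) For a subset $J \subset \{1,\ldots,q\}$ of odd size $2e+1$, let $f_J$ be the determinant with rows
\[
(1, t_\nu,\ldots,t_\nu^e, \ w_\nu, w_\nu t_\nu, \ldots, w_\nu t_\nu^{e-1}), \qquad \nu \in J.
\]
It is $\overline W$-invariant and multilinear of degree $e$, so it has defect one. It is nonzero at $w_\nu = t_\nu^{e+1}$. Choose subsets $J_1,\ldots,J_\delta$ such that each $\nu \ge 2$ lies in exactly $v_\nu$ of them, and use the index $1$ to make their sizes odd. Then $f_{J_1} \cdots f_{J_\delta}$ is the required element.

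(c) The case $\delta = 0$ is trivial. Otherwise, by \cite[(1.6) and Proposition 2.3]{Be}, the vectors of weight $\delta$ killed by $\sum \mathsf{e}_\nu$ and $\sum t_\nu \mathsf{e}_\nu$ form the space of $\mathfrak{sl}_2$ conformal blocks of level $\delta$ on $\PP^1$, with weight $v_\nu$ at $t_\nu$ and weight $\delta$ at infinity. The assertion is the Verlinde formula \cite{Be} for this space.
\end{proof}

Lemmas~\ref{lem:duality}, \ref{lem:reduction}(b), and \ref{lem:line}(a),(c) now give all Hilbert functions. Free points are accounted for by Lemma~\ref{lem:reduction}(a).

\begin{theorem}\label{thm:hilb}
Let $Z$ be a set of $n+3$ points spanning $\PP^n$, none of which is free. Given integers $0 \le k_1,\ldots,k_{n+3} \le j$, put $u_i = j - k_i$ and $\delta = |\bu| - 2j$. Then $[\bigcap_i I_{P_i}^{k_i}]_j$ is zero if $\delta < 0$. Otherwise its dimension is
\[
\frac{2}{\delta+2} \sum_{a=1}^{\delta+1} (-1)^{a-1} \sin^2\theta_a \prod_{\nu=1}^q \left( \sum_{v=0}^{\delta} c_\nu(v) \frac{\sin((v+1)\theta_a)}{\sin\theta_a} \right).
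\]
\end{theorem}

The initial degree is hard to read off from this alternating sum, but it has a simple form. Call $Z$ \emph{exceptional} if no class is a singleton and some class has odd size.

\begin{theorem}\label{thm:n+3}
Let $Z$ be any set of $n+3$ points spanning $\PP^n$, and let $z$ be the number of its free points. Define $\rho$ by
\[
2\rho = \begin{cases}
n+2+z - \frac{1}{n+2-z} & \text{if all classes are singletons and $n-z$ is odd,}\\
n+3+z & \text{if no class is a singleton,}\\
n+2+z & \text{otherwise.}
\end{cases}
\]
If $Z$ is not exceptional, then one has for all $d, k \ge 1$
\[
r_Z(d) = \lfloor \rho(d-1) \rfloor \quad \text{and} \quad \alpha(I_Z^{(k)}) = \left\lceil \frac{\rho k}{\rho-1} \right\rceil .
\]
If $Z$ is exceptional, the same formulas hold with two changes: $r_Z(d) = \lceil \rho(d-1) \rceil - 1$ if $d$ is even, and $\alpha(I_Z^{(k)})$ is larger by one if $k/(\rho-1)$ is an odd integer.
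\end{theorem}

\begin{proof}
By \eqref{eq:alpha}, it suffices to prove the formulas for $r_Z(d)$. We may assume $u = d-1 \ge 1$. Each free point contributes $u$ to the regularity. Consider the $N = n+3-z$ other points.

Suppose all classes are singletons. Then these points are in linearly general position in $\PP^{N-3}$. By Theorem~\ref{thm:hilb} they give the same regularity as general points. According to \cite{NT, BL1}, this is $\frac{(N-1)u}{2}$ if $N$ is odd and $\lfloor \frac{N(N-2)u}{2(N-1)} \rfloor$ if $N$ is even. Adding $zu$ gives the claim.

Now suppose $|B_1| \ge 2$, and put $S_\nu = \{v \mid c_\nu(v) > 0\}$. If $B_\nu$ is a singleton, then $S_\nu = \{u\}$. Otherwise the Clebsch--Gordan rule gives
\[
S_\nu = \{v \mid 0 \le v \le |B_\nu| u, \ v \equiv |B_\nu| u \!\! \pmod 2\}.
\]
Let $\mu = \max_\nu \min S_\nu$. If some class is a singleton, then $\mu = u$. If not, then $\mu = 1$ when $Z$ is exceptional and $u$ is odd, and $\mu = 0$ in the remaining cases. Let $\delta \in \{\mu, \mu+1\}$ be congruent to $Nu$ modulo $2$. By Lemmas~\ref{lem:reduction}(b) and \ref{lem:line}(a), no defect smaller than $\delta$ occurs.

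To see that $\delta$ occurs, apply Lemma~\ref{lem:line}(b) with $v_\nu = \min S_\nu$ for $\nu \ge 2$. The resulting $v_1$ satisfies $v_1 \le \delta \le 2u$. Moreover, $|\bv| \equiv \delta \equiv Nu$ forces $v_1 \equiv |B_1| u \pmod 2$. Hence $v_1 \in S_1$, and Lemma~\ref{lem:reduction}(b) applies. We conclude that
\[
r_Z(d) = \left\lfloor \frac{Nu-\mu}{2} \right\rfloor + zu,
\]
which is the asserted value in each case.
\end{proof}

\section{Subschemes supported at $n+4$ points}\label{sec:n+4}

If $s = n+4$, then $\dim W = 3$. In the first three results of this section, $p_1,\ldots,p_s$ are any distinct points of $\PP^2$, and $W$ consists of the vectors $(\lambda(p_1),\ldots,\lambda(p_s))$, where $\lambda$ is a linear form. After choosing a line at infinity that misses the points, we normalize $p_i = (1,a_i,b_i)$. Then $W$ is spanned by $(1,\ldots,1)$, $(a_1,\ldots,a_s)$, and $(b_1,\ldots,b_s)$.

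We begin by producing plane curves whose degree is the defect.

\begin{proposition}\label{prop:key}
Assume $\cF_W(\delta;\bu) \neq 0$, and put $j = \frac12(|\bu|-\delta)$.
\begin{itemize}
\item[(a)] Let $p_0 \in \PP^2$ be a further point that is not collinear with any two of the $p_i$. Then there are integers $m_0,\ldots,m_s$, with $0 \le m_i \le u_i$ for $i \ge 1$, such that
\[
m_0 + m_1 + \cdots + m_s = j + 2\delta \quad \text{and} \quad \Big[\bigcap_{i=0}^s I_{p_i}^{m_i}\Big]_\delta \neq 0.
\]
\item[(b)] There is a random vector $(m_1,\ldots,m_s)$ such that each $m_i$ is uniformly distributed on $\{0,\ldots,u_i\}$ and $[\bigcap_{i=1}^s I_{p_i}^{m_i}]_\delta \ne 0$ for every value of the vector.
\end{itemize}
\end{proposition}

\begin{proof}
Choose affine coordinates $x, y$ such that the vertical lines meet at $p_0$ and $p_1,\ldots,p_s$ are finite. Then the $a_i$ are distinct. Let $0 \ne f \in \cF_W(\delta;\bu)$ and put
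\[
\omega = (\omega_1,\ldots,\omega_s), \qquad \omega_i = \frac{y-b_i}{x-a_i} \in \C(x,y).
\]
For a multi-index $\beta$, write $f_\beta = (\partial^\beta f)(\omega)$. Let $\kappa$ be the least value of $|\beta|$ with $f_\beta \ne 0$. For each $\beta$ with $|\beta| = \kappa$ and $f_\beta \neq 0$ we have $\beta_i \le u_i$, and we define
\[
Q_\beta = f_\beta \cdot \prod_{i=1}^s (x-a_i)^{u_i - 2\beta_i}.
\]

(I) \emph{$Q_\beta$ is a polynomial.} Poles can occur only along the lines $x = a_i$. Let $A \subset \C(x,y)$ be the discrete valuation ring of such a line. Differentiate $f$ exactly $\beta_l$ times with respect to $w_l$ for each $l \ne i$, and then substitute $w_l = \omega_l$ for these $l$. The result is a polynomial $h \in A[w_i]$ of degree at most $u_i$. By the minimality of $\kappa$, it vanishes to order $\beta_i$ at $\omega_i$. Gauss's lemma gives
\[
h = \big((x-a_i) w_i - (y-b_i)\big)^{\beta_i} h_1 \quad \text{with } h_1 \in A[w_i], \ \deg h_1 \le u_i - \beta_i.
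\]
Hence $f_\beta = \beta_i! \, (x-a_i)^{\beta_i} h_1(\omega_i)$ has order at least $2\beta_i - u_i$ along the line, as required.

(II) \emph{$Q_\beta$ has degree at most $\delta$, and degree at most $j - \kappa$ in $y$.} We have
\[
\omega_i = \frac{y}{x} + \frac{y}{x^2}\, a_i - \frac{1}{x}\, b_i + \omega_i', \qquad \text{where } \omega_i' = \frac{a_i(a_i y - b_i x)}{x^2(x-a_i)}.
\]
The form $\partial^\beta f$ is $W$-invariant of degree $j-\kappa$, so $f_\beta = (\partial^\beta f)(\omega')$. Define the degree of a rational function as the degree of its numerator minus that of its denominator. Then $\deg \omega_i' \le -2$, and therefore
\[
\deg Q_\beta \le -2(j-\kappa) + |\bu| - 2\kappa = \delta.
\]
The bound on the degree in $y$ holds because each $\omega_i$ is linear in $y$.

(III) \emph{$Q_\beta$ vanishes to order at least $u_i - \beta_i$ at $p_i$.} It is enough to show $\ord_{p_i} f_\beta \ge \beta_i$ for all $\beta$ with $|\beta| = \kappa$. We use induction on $\beta_i$. The case $\beta_i = 0$ is clear because $\ord_{p_i} \omega_l \ge 0$ for every $l$. Otherwise write $\beta = \gamma + \varepsilon_i$, where $\varepsilon_i$ is the $i$-th unit vector. Differentiating the identity $f_\gamma = 0$ with respect to $y$ gives
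\[
f_\beta = -(x-a_i) \sum_{l \ne i} \frac{f_{\gamma+\varepsilon_l}}{x-a_l}.
\]
By induction, every summand has order at least $\beta_i - 1$ at $p_i$, and the claim follows.

By (II), the homogenization of $Q_\beta$ in degree $\delta$ vanishes to order at least $m_0 = \delta - j + \kappa$ at $p_0$. Taking $m_i = u_i - \beta_i$ for $i \ge 1$ proves (a).

(IV) For (b), consider the lowest homogeneous component $\sum_{|\beta| = \kappa} f_\beta w^\beta/\beta!$ of $f(\omega+w)$. Specializing $(x,y)$ to a general point gives a nonzero element $\Phi \in \bigotimes V_{u_i}$ that is killed by $\sum \mathsf{e}_i$. The $\mathfrak{sl}_2$-submodule $U$ generated by $\Phi$ is spanned by the vectors $(\sum \mathsf{f}_i)^t \Phi$. So every monomial that occurs in an element of $U$ is divisible by a monomial of $\Phi$.

Give each $V_{u_i}$ an $SU(2)$-invariant Hermitian product. Then the monomials $w^\gamma$ form an orthogonal basis of the tensor product. Let $\Pi$ be the orthogonal projection onto $U$. Its diagonal entries in this basis, divided by $\dim U$, define a probability distribution on the exponents $\gamma$. The partial trace of $\Pi$ over all factors except the $i$-th one is an endomorphism of $V_{u_i}$ that commutes with $SU(2)$. By Schur's lemma it is a scalar. Hence $\gamma_i$ is uniformly distributed on $\{0,\ldots,u_i\}$.

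If $\gamma$ has positive probability, then $w^\gamma$ occurs in an element of $U$. Thus $\gamma \ge \beta$ componentwise for some $\beta$ with $|\beta| = \kappa$ and $f_\beta \ne 0$. By (III), the vector $\bu - \gamma$ has the required properties.
\end{proof}

Conversely, plane curves give invariant forms.

\begin{proposition}\label{prop:converse}
Let $C$ be a reduced irreducible plane curve of degree $a$. If $u_i \le \mult_{p_i} C$ for every $i$, then $\cF_W(\delta;\bu) \ne 0$ for some $\delta \le a + \max_i u_i$.
\end{proposition}

\begin{proof}
Put $b = \max u_i$. If $|\bu| \le a+b$, the constant $1$ will do. Assume $|\bu| > a+b$, so that $b \ge 1$. Let $X$ be the normalization of $C$, let $g$ be its genus, and let $H$ be the pullback of a general line at infinity. The scheme-theoretic preimage of $p_i$ in $X$ has degree $\mult_{p_i} C$. Choose a subdivisor $\Gamma_i$ of degree $u_i$ in it. An affine linear function $\lambda$ is a section of $\cO_X(H)$ that restricts to the constant $\lambda(p_i)$ on $\Gamma_i$.

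Given $w \in \C^s$, let $E_0 = \cO_X \oplus \cO_X(H)$, and let $E_i \subset E_{i-1}$ be the subsheaf of pairs $(\sigma,\tau)$ with $\tau = w_i \sigma$ on $\Gamma_i$. For a rank two bundle $E$, let $\iota(E)$ be the maximum of $2\deg L - \deg E$ over all invertible subsheaves $L$. Then $\iota(E_0) = a$.

We choose $w_1,\ldots,w_s$ successively. At most one line subbundle $L \subset E_{i-1}$ satisfies $2\deg L > \deg E_{i-1}$. If it exists, take $w_i$ such that $\tau - w_i\sigma$ maps $L$ onto $\cO_{\Gamma_i}$. This excludes only finitely many values, and it gives $L \cap E_i = L(-\Gamma_i)$. Every invertible subsheaf of $E_i$ that is not contained in $L$ has degree at most $\frac12 \deg E_{i-1}$. Since $\deg E_i = \deg E_{i-1} - u_i$, we get
\[
\iota(E_i) \le \max\{\iota(E_{i-1}) - u_i, \ u_i\}.
\]
It follows that $\iota(E_s) \le \max\{a - |\bu|, b\} = b$.

Let $j = \lceil \frac12(|\bu|-a-b) \rceil$, and let $M$ be a general line bundle of degree $g-1+j$. Then $h^0(M) = j$ and
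\[
\chi(E_s \otimes M) = 2j + a - |\bu| \le 1-b \le 0.
\]
We claim that $H^0(E_s \otimes M) = 0$. If $E_s$ is semistable, this is Theorem~\ref{thm:bundles}(a). Otherwise $E_s \otimes M$ is an extension of two line bundles whose Euler characteristics are at most $\frac12(1-b+\iota(E_s)) < 1$. They have no sections because $M$ is general. Thus the map
\[
H^0(M) \oplus H^0(M(H)) \longrightarrow \bigoplus_i H^0(M|_{\Gamma_i}), \qquad (\sigma,\tau) \mapsto (\tau - w_i \sigma)_i
\]
is injective for our choice of $w$.

Now regard the $w_i$ as variables, and let $f$ be a nonzero maximal minor of this map. It is a form of degree $j$, and it has degree at most $u_i$ in $w_i$. Replacing $w_i$ by $w_i + \lambda(p_i)$ amounts to composing the map with $(\sigma,\tau) \mapsto (\sigma, \tau - \lambda\sigma)$, which has determinant one. Hence $f$ is $W$-invariant. Its defect is $|\bu| - 2j \le a+b$.
\end{proof}

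A second construction needs no curve through the points.

\begin{lemma}\label{lem:det}
If $\sqrt{s} \le \delta \le s$ and $\delta \equiv s \pmod 2$, then $\cF_W(\delta;1,\ldots,1) \ne 0$.
\end{lemma}

\begin{proof}
By semicontinuity we may assume that the points are general. Put $j = \frac12(s-\delta)$, which we may take to be positive. The assumption gives $j \le \binom{\delta}{2}$. Let $T$ be an auxiliary set of $\binom{\delta}{2} - j$ general points in the plane. Choose bases $A_1,\ldots,A_j$ of $[I_T]_{\delta-2}$ and $A'_1,\ldots,A'_{j+\delta}$ of $[I_T]_{\delta-1}$. Let $f$ be the $s \times s$ determinant with rows
\[
\big(w_i A_1(p_i),\ldots,w_i A_j(p_i), \ A'_1(p_i),\ldots,A'_{j+\delta}(p_i)\big).
\]
It is multilinear of degree $j$. It is $W$-invariant because $\lambda [I_T]_{\delta-2} \subset [I_T]_{\delta-1}$ for every linear form $\lambda$. The coefficient of $w_1 \cdots w_j$ is the product of two determinants, each obtained by evaluating linearly independent forms at general points. So $f \ne 0$.
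\end{proof}

Recall that a finite set $Y$ is in \emph{uniform position} if the Hilbert function of every subset $J$ is $h_J(t) = \min\{|J|, h_Y(t)\}$. For such sets the above estimates meet.

\begin{theorem}\label{thm:squares}
Let $Z \subset \PP^n$ be a set of $s = n+4$ points in linearly general position whose Gale transform $Y \subset \PP^2$ is in uniform position. Then
\[
\reg R/(\ell_1^2,\ldots,\ell_s^2) = \left\lfloor \frac{s - \min\{\sqrt{s}, \, \alpha(I_Y)\}}{2} \right\rfloor .
\]
\end{theorem}

\begin{proof}
Put $j = r_Z(2)$, $\delta = s - 2j$, and $a = \alpha(I_Y)$. We first show that $\delta < a$ implies $\delta^2 \ge s$.

Let $p_0$ be a general point of the plane. For each of the finitely many subsets $J \subset Y$, every nonzero form in $[I_J]_\delta$ has multiplicity less than $\dim [I_J]_\delta$ at $p_0$. This is the generalized Wronskian criterion: if $t$ polynomials are linearly independent, then the matrix of their partial derivatives of order less than $t$ has generic rank $t$.

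Apply Proposition~\ref{prop:key}(a), and let $J = \{p_i \mid i \ge 1, \ m_i = 1\}$. Then $[I_J]_\delta \ne 0$. Uniform position and $\delta < a$ give $\dim [I_J]_\delta = \binom{\delta+2}{2} - |J|$. This number exceeds $m_0$, and so
\[
\binom{\delta+2}{2} \ge |J| + m_0 + 1 = \frac{s-\delta}{2} + 2\delta + 1.
\]
This inequality says $\delta^2 \ge s$. Hence $j$ is at most the asserted value.

For the reverse inequality, Lemma~\ref{lem:det} gives $j \ge \lfloor \frac12(s-\sqrt{s}) \rfloor$. It remains to consider the case $a^2 < s$. Then a curve of degree $a$ through $Y$ is reduced and irreducible. Indeed, suppose it is the sum of curves of positive degrees $a'$ and $a''$. Neither of them contains $Y$, so uniform position gives
\[
s \le \frac{a'(a'+3)}{2} + \frac{a''(a''+3)}{2} \le \frac{a^2+a+2}{2} \le a^2,
\]
a contradiction. Now Proposition~\ref{prop:converse} shows $\delta \le a+1$, that is, $j \ge \lfloor \frac12(s-a) \rfloor$.
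\end{proof}

\begin{corollary}\label{cor:general}
Let $Z \subset \PP^n$ be a set of $n+4$ general points, and put $r = \lfloor \frac12(n+4-\sqrt{n+4}) \rfloor$. Then $r_Z(2) = r$. For $k \ge 1$, one has $\alpha(I_Z^{(k)}) = k+1$ if and only if $k < r$. Furthermore, $\alpha(I_Z^{(k)}) = k+2$ if $r \le k \le 2r-2$.
\end{corollary}

\begin{proof}
The Gale transform $Y$ consists of $s \ge 6$ general points. It is in uniform position, and $a = \alpha(I_Y)$ satisfies $\binom{a+2}{2} > s$. Hence $a \ge 3$ and $a^2 \ge \binom{a+2}{2} - 1 \ge s$. So Theorem~\ref{thm:squares} gives $r_Z(2) = r$. The other claims follow from \eqref{eq:alpha} and $r_Z(3) \ge 2r$.
\end{proof}

If the Gale transform lies on a curve of small degree, we also get exact values for higher powers.

\begin{proposition}\label{prop:on curve}
Let $Z \subset \PP^n$ be a set of $s = n+4$ points in linearly general position whose Gale transform lies on a smooth plane curve $C$ of degree $a \equiv s \pmod 2$. Then $r_Z(d) = \frac12(s-a)(d-1)$ whenever $d \le s/a^2$.
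\end{proposition}

\begin{proof}
Put $u = d-1$ and $\delta = su - 2r_Z(d)$. Proposition~\ref{prop:converse} gives $r_Z(2) \ge \frac12(s-a)$, so $\delta \le au$ by \eqref{eq:product}. In Proposition~\ref{prop:key}(b), the expected number of indices with $m_i = u$ is $s/d \ge a^2$. Thus some curve of degree $\delta$ has multiplicity at least $u$ at $a^2$ points of $C$. Write it as $tC + D$, where $D$ does not contain $C$. If $t \ge u$, then $\delta \ge au$. Otherwise B\'ezout's theorem gives $a(\delta - ta) \ge a^2(u-t)$, with the same conclusion.
\end{proof}

The last result of this section requires no assumption on the position.

\begin{theorem}\label{thm:gale}
Let $Z$ be any set of $n+4$ points spanning $\PP^n$, and let $z$ be the number of its free points. Let $Y \subset \PP^2$ be the part of the Gale transform that comes from the singleton classes. Then
\[
\tfrac12\, u \, \widehat\alpha(I_Y) \; \le \; (n+4+z)u - 2r_Z(u+1) \; \le \; 2\, \alpha(I_Y^{(u)})
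\]
for every even $u$, and for every $u$ if all classes are singletons. Both bounds are read as zero if $Y$ is empty. Consequently,
\[
\tfrac12\, \widehat\alpha(I_Y) \; \le \; n+2+z - \frac{2}{\widehat\alpha(I_Z)-1} \; \le \; 2\, \widehat\alpha(I_Y).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduction}, the middle term of the first display is the least $\delta$ such that $\cF_{\overline W}(\delta;\bv) \ne 0$ for some $\bv$ with all $c_\nu(v_\nu) > 0$. Here $\overline W$ belongs to a set of distinct points of the plane, and $v_\nu = u$ at the points of $Y$.

Apply Proposition~\ref{prop:key}(b). For each value $m$ of the random vector, let $\pi(m)$ be its probability, and let $Q_m$ be a corresponding nonzero form of degree $\delta$. As $t$ grows, the product $\prod_m Q_m^{\lceil t\pi(m) \rceil}$ has degree $t\delta + O(1)$ and vanishes to order at least $tu/2$ on $Y$. This gives the lower bound.

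For the upper bound, take $v_\nu = 0$ at the classes that are not singletons. This is allowed if $u$ is even. Let $C_1,\ldots,C_t$ be the irreducible components, listed with repetition, of a curve of degree $\alpha(I_Y^{(u)})$ with multiplicity at least $u$ on $Y$. Write $\bv$ as a sum of $t$ vectors in $\N_0^q$ such that the $l$-th one is bounded by the multiplicities of $C_l$. For the $l$-th vector, Proposition~\ref{prop:converse} gives a nonzero form of defect at most $2\deg C_l$. Now use \eqref{eq:product}.

The last assertion follows after dividing by $u$ and passing to the limit.
\end{proof}

\section{Points on curves of positive genus}\label{sec:genus}

In this section $C \subset \PP^n$ is a smooth irreducible nondegenerate curve of genus $g \ge 1$ and degree $n+g$, where $n \ge 5g-1$. By Riemann--Roch, it is linearly normal. Let $K$ be its canonical bundle, and write $\cO_C(1) = K \otimes \Lambda$. Then
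\[
N := \deg \Lambda = n-g+2 > 4g.
\]
By Serre duality, $\PP^n$ is the space of lines in $H^1(\Lambda^{-1}) = \Ext^1(\Lambda,\cO_C)$. So a point $[\xi] \in \PP^n$ defines an extension
\begin{equation}\label{eq:ext}
0 \to \cO_C \to G \to \Lambda \to 0.
\end{equation}
This point of view, and the use of theta functions to obtain hypersurfaces that are singular along $C$, go back to Bertram \cite{Ber} and Thaddeus \cite{Th}. Our contribution is the lower bound, which needs only few points of $C$.

Since $g \ge 1$, semistable rank two bundles with determinant $\Lambda$ exist. Any such bundle $G$ has slope greater than $2g$. Hence $H^1(G(-D)) = 0$ for every effective divisor $D$ of degree at most two. In particular, $G$ is globally generated, so it has a nowhere vanishing section and occurs in \eqref{eq:ext}. Semistability is an open condition, and so the general extension is semistable.

Fix a semistable $G$, and let $\PP_G$ be the space of lines in $H^0(G)$. For $P \in C$, the sections vanishing at $P$ form a linear subspace $L_P \subset \PP_G$ of codimension two. Let $\Omega \subset \PP_G$ be the open set of sections whose zero scheme has length at most one. Vanishing on a given divisor of degree two imposes four conditions. Therefore the complement of $\Omega$ has codimension at least two, and $\Omega$ meets every $L_P$.

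\begin{lemma}\label{lem:scroll}
Let $Z \subset C$ be a set of $s \ge N^2/(N-2g)$ points. If a nonzero form $h$ of degree $t$ on $\PP_G$ vanishes to order $k$ along $L_P$ for every $P \in Z$, then $t \ge Nk$.
\end{lemma}

\begin{proof}
The kernel $M$ of $H^0(G) \otimes \cO_C \to G$ has rank $N-2g$ and degree $-N$. The bundle $\PP(M)$ of lines in $M$ maps to $\PP_G$, and the fiber over a section is its zero scheme. So this map is a closed embedding over $\Omega$. Its image is therefore an irreducible hypersurface of degree $\deg M^* = N$ that is smooth at a general point of every $L_P$. Let $\Delta$ be its equation.

Write $h = \Delta^a h'$, where $\Delta$ does not divide $h'$. We may assume $a < k$. Then $h'$ vanishes to order $k-a$ along $L_P$ for $P \in Z$. Its pullback to $\PP(M)$ is a nonzero section of
\[
\operatorname{Sym}^{t-aN}(M^*) \otimes \cO_C(-(k-a)Z).
\]
This bundle is semistable by Theorem~\ref{thm:bundles}(b), so its slope is non-negative. Thus
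\[
(t-aN)\, \frac{N}{N-2g} \ge (k-a)s \ge (k-a)\, \frac{N^2}{N-2g},
\]
which gives $t \ge Nk$.
\end{proof}

\begin{lemma}\label{lem:map}
There is a morphism $\psi \colon \Omega \to \PP^n$, given by forms of degree $N-2$, that maps $\Omega \cap L_P$ to $P$ and maps a nowhere vanishing section to the class of the extension it defines.
\end{lemma}

\begin{proof}
Let $[\sigma] \in \Omega$ have zero scheme $D$, and consider
\[
\sigma \wedge \colon H^0(G \otimes K) \to H^0(\Lambda \otimes K).
\]
The source has dimension $N+2g-2$, and the target has dimension $N+g-1$. The kernel is $\sigma H^0(K(D)) = \sigma H^0(K)$, of dimension $g$. So the image is a hyperplane, which defines a point $\psi([\sigma]) \in \PP^n$. If $D = P$, the image is $H^0(\Lambda \otimes K(-P))$. If $D = 0$, it is the kernel of the coboundary map to $H^1(K)$, and this map is the extension class. Finally, there is an exact sequence of vector bundles on $\Omega$,
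\[
0 \to H^0(K) \otimes \cO(-2) \to H^0(G \otimes K) \otimes \cO(-1) \to H^0(\Lambda \otimes K) \otimes \cO \to \psi^*\cO(1) \to 0.
\]
Taking determinants gives $\psi^*\cO(1) = \cO(N-2)$. Its sections extend to $\PP_G$ because the complement of $\Omega$ has codimension at least two.
\end{proof}

\begin{theorem}\label{thm:genus}
Let $C \subset \PP^n$ be a smooth irreducible nondegenerate curve of genus $g \ge 1$ and degree $n+g$, where $n \ge 5g-1$. Let $Z \subset C$ be any finite set with
\[
|Z| \ge n+g+2+\frac{4g^2}{n-3g+2}.
\]
Then one has for all $d, k \ge 1$
\[
r_Z(d) = \left\lfloor \frac{(n-g+2)(d-1)}{2} \right\rfloor \quad \text{and} \quad \alpha(I_Z^{(k)}) = \left\lceil \frac{(n-g+2)k}{n-g} \right\rceil .
\]
In particular, $n+g+3$ points suffice if $n \ge 4g^2+3g-2$.
\end{theorem}

\begin{proof}
The bound on $|Z|$ equals $N^2/(N-2g)$. It exceeds $\deg C$, so $Z$ spans $\PP^n$. By \eqref{eq:alpha}, it is enough to show $r_Z(u+1) = \lfloor Nu/2 \rfloor$ for $u \ge 1$.

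Let $F$ be a nonzero form of degree $j > u$ that vanishes to order $j-u$ on $Z$. Choose $\xi$ such that $F(\xi) \ne 0$ and the bundle $G$ in \eqref{eq:ext} is semistable. By Lemma~\ref{lem:map}, $F \circ \psi$ is a nonzero form of degree $(N-2)j$ that vanishes to order $j-u$ along $L_P$ for every $P \in Z$. Lemma~\ref{lem:scroll} gives $(N-2)j \ge N(j-u)$, that is, $j \le Nu/2$. Hence $r_Z(u+1) \le \lfloor Nu/2 \rfloor$.

For the reverse inequality, take again an extension with $G$ semistable. Since $g \ge 1$, there is a connected \'etale cover $\pi \colon C' \to C$ of degree $u$. By Theorem~\ref{thm:bundles}(a), there is a line bundle $L$ on $C'$ such that $\chi(\pi^*G \otimes L) \in \{0,-1\}$ and $H^0(\pi^*G \otimes L) = 0$. Then $E = \pi_* L$ has rank $u$ and satisfies $H^0(G \otimes E) = 0$. So the cup product
\[
\xi \colon H^0(\Lambda \otimes E) \to H^1(E)
\]
is injective. As $\xi$ varies, this map is given by a matrix of linear forms on $\PP^n$. At a point $P \in C$ it kills $H^0(\Lambda \otimes E(-P))$, and so it has rank at most $u$. Thus a nonzero maximal minor is a form of degree $j = h^0(\Lambda \otimes E)$ that vanishes to order $j-u$ along $C$. We conclude that
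\[
r_Z(u+1) \ge j \ge \chi(\Lambda \otimes E) = \frac{\chi(G \otimes E) + Nu}{2} = \left\lfloor \frac{Nu}{2} \right\rfloor . \qedhere
\]
\end{proof}

\begin{remark}
(i) For $g = 1$ and $n \ge 5$, any $n+4$ points on an elliptic normal curve satisfy $\alpha(I_Z^{(k)}) = \lceil \frac{n+1}{n-1} k \rceil$. By Theorem~\ref{thm:n+3}, the number $n+4$ cannot be lowered.

(ii) Setting $g = 0$ in the formula gives the first case of \eqref{eq:NT}. The argument cannot apply to the second case because $\PP^1$ has no semistable rank two bundle of odd degree.
\end{remark}

\section{Final Comments and Open Problems}

Together with \cite{NT}, Theorem~\ref{thm:n+3} settles the interpolation problem for all sets of at most $n+3$ points spanning $\PP^n$ over $\C$. The formulas for the regularity need an assumption on the characteristic, because in characteristic $p$ one has $(\ell_1^p,\ldots,\ell_s^p) = (x_0^p,\ldots,x_n^p)$.

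The case of $n+4$ points is not completely solved. For general points we have determined $r_Z(2)$, but for $d \ge 3$ we only have the estimates in Theorem~\ref{thm:gale} and the inequality $r_Z(d) \ge (d-1)\, r_Z(2)$. We also do not know the best constants in Theorem~\ref{thm:gale}.

Theorem~\ref{thm:genus} holds for every $d$, whereas Proposition~\ref{prop:on curve} requires $d \le s/a^2$. It would be interesting to know whether this restriction is necessary when $a \ge 4$ and $s$ is large compared to $a$.

\end{document}
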